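\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\GSp{{\rm GSp}}
\def\GSO{{\rm GSO}}
\def\St{{\rm St}}

\begin{document}

\title{Bessel models for $\GSp(4)$ via corestriction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Prasad and Takloo-Bighash on Bessel
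models for $p$-adic $\GSp_4$ and its inner form, and of its global companion.
One orbit lemma treats all orthogonal groups in four variables together, and
the epsilon dichotomy becomes the fact that corestriction preserves the
invariant of a quaternion algebra.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Prasad and Takloo-Bighash \cite{PT} showed that a root number decides which
member of a generic $L$-packet of $\GSp_4$, or of its inner form, has a given
Bessel model. This is a case of the conjecture of Gross and Prasad \cite{GP},
extended to similitude groups. Its prototype is the theorem of Tunnell and
Saito on characters of tori in $\GL_2$. The purpose of this paper is to
shorten the passage from the prototype to the theorem.

Let $k$ be a finite extension of $\mathbb{Q}_p$ and $\psi_0$ a nontrivial
character of $k$. Let $B$ be a quaternion algebra over $k$. Put
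$\epsilon(B)=1$ if $B$ is split and $\epsilon(B)=-1$ if $B$ is the division
algebra $D$. The group
$$G_B=\left\{g\in\GL_2(B): g\begin{pmatrix}0&1\\1&0\end{pmatrix}{}^t\bar g
=\lambda(g)\begin{pmatrix}0&1\\1&0\end{pmatrix},\ \lambda(g)\in k^*\right\}$$
is $\GSp_4(k)$ in the first case and its inner form in the second. Its Siegel
parabolic $P=MN$ is made up of the elements
$$m(c,l)=\begin{pmatrix}c&0\\0&l\bar c^{-1}\end{pmatrix},\quad
n(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}
\qquad(c\in B^*,\ l\in k^*,\ \tr b=0).$$
A nondegenerate character of $N$ has the form $\psi(n(b))=\psi_0(\tr(sb))$,
with $s\in B^*$ of trace zero. Then $K=k[s]$ is a quadratic algebra (all
quadratic algebras are \'etale), and $K^*$, embedded by $t\mapsto\diag(t,t)$,
fixes $\psi$. For a character $\chi$ of $K^*$ and a smooth representation
$\pi$ of $G_B$, put
$$d(\pi,\chi)=\dim\Hom_{K^*N}(\pi,\chi\psi)=\dim\Hom_{K^*}(\pi_\psi,\chi),$$
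where $\pi_\psi$ is the twisted Jacquet module. By the Skolem--Noether theorem
this depends on $s$ only through $K$. We set $d(\pi,\chi)=0$ if $K$ does not
embed in $B$. We say that $\pi$ has a \emph{$\chi$-Bessel model} if
$d(\pi,\chi)\neq0$.

Let $\phi:W_k\times\SL_2(\C)\to\GSp_4(\C)$ be a parameter with similitude
character $\mu$. It is \emph{generic} if its packet on $\GSp_4(k)$ has a
generic member. We call it \emph{exceptional} if it is an irreducible
representation of $W_k$ which is not induced, from any quadratic extension
$E$, by a representation of determinant $\mu\circ\Nm_{E/k}$. Exceptional
parameters exist only for $p=2$, and are excluded in \cite{PT} as well. When
$\chi|_{k^*}=\mu$, the root number
$$\epsilon(\phi,\chi)=\epsilon(\phi\otimes\Ind_K^k\chi^{-1})$$
is a sign independent of $\psi_0$. The packets, and our convention for them on
$G_D$, are described in Section \ref{packets}.

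\begin{thm}\label{main}
Let $\phi$ be generic and not exceptional, let $K$ be a quadratic algebra over
$k$, and let $\chi|_{k^*}=\mu$. Among the members of the packets of $\phi$ on
$\GSp_4(k)$ and on $G_D$, exactly one has a $\chi$-Bessel model. It is a
representation of the group $G_B$ with $\epsilon(B)=\epsilon(\phi,\chi)$.
\end{thm}

The next theorem identifies this member in the endoscopic packets. Write
$\tau^A$ for the Jacquet--Langlands transfer of $\tau$ to a quaternion algebra
$A$, taken to be $0$ if it does not exist. Write $\Theta$ for the full theta
lift and $\theta$ for its maximal semisimple quotient.

\begin{thm}\label{endo}
Let $\tau_1,\tau_2$ be irreducible infinite dimensional representations of
$\GL_2(k)$ with central character $\chi|_{k^*}$. Let $A_1,A_2,B$ be quaternion
algebras with $\epsilon(B)=\epsilon(A_1)\epsilon(A_2)$. The representation
$\Theta(\tau_1^{A_1}\boxtimes\tau_2^{A_2})$ of $G_B$ has a $\chi$-Bessel model
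if and only if
$$\epsilon(\tau_i\otimes\Ind_K^k\chi^{-1})
=\epsilon(A_i)\,\omega_{K/k}(-1)\chi(-1)\qquad(i=1,2).$$
If the parameter $\phi_{\tau_1}\oplus\phi_{\tau_2}$ is generic, the same holds
with $\theta$ in place of $\Theta$.
\end{thm}

For two quadratic algebras $K,E$ we write $KE$ for their tensor product. The
global statement is as follows.

\begin{thm}\label{global}
Let $K,E$ be quadratic algebras over a number field $F$, and let $A$ be a
quaternion algebra over $E$ containing $KE$. Write $\Cor_{E/F}A\cong M_2(B)$.
Let $\chi$ be a Hecke character of $K$ with restriction $\mu$ to $\A_F^*$, and
let $\Pi$ be a cuspidal representation of $A^*(\A_E)$ with central character
$\mu\circ\Nm_{E/F}$. The $\chi$-Bessel period is nonzero on the theta lift of
$\Pi\boxtimes\mu$ to $G_B(\A_F)$ if and only if
$$\mathcal P(\varphi)=\int_{\A_E^*(KE)^*\backslash\A_{KE}^*}
\varphi(z)\,\chi^{-1}(\Nm_{KE/K}z)\,dz$$
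is nonzero for some $\varphi\in\Pi$.
\end{thm}

For $E=F\times F$ the period $\mathcal P$ is a product of two toric periods,
which Waldspurger's theorem \cite{W1} converts into central $L$-values. In the
numbering of the preprint \cite{PT}, our three theorems give the $p$-adic
cases of Conjecture 1 proved there, Theorem 1.4 and Theorem 1.5. We do not
treat the real discrete series or the application to $\GL_4$.

\begin{rem}
The preprint leaves out the parameters of type (d) in Section \ref{packets}.
The published version covers all generic packets for odd $p$. Roberts and
Schmidt \cite{RS} determined the Bessel models of all nonsupercuspidal
representations of the split group. For trivial central character the
conjecture is known for every $p$, by the trace formula methods of Waldspurger
and M\oe glin \cite{W2,MW}. Furusawa and Morimoto \cite{FM} relate it to the
conjecture for unitary groups. Global periods of lifts to the split group with
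$E$ a field are computed by Corbett \cite{Co}.
\end{rem}

We close the introduction with the plan of the proof. From \cite{PT} we keep
the twisted Jacquet module of the Weil representation (see also \cite{Ro1}),
the appeal to Tunnell and Saito, and the idea of subtracting a small
constituent from an induced representation. There are three savings.

First, \cite{PT} treats the orthogonal groups in four variables separately. We
index them by a quaternion algebra $A$ over a quadratic algebra $E$, extending
the tensor product construction of \cite[Theorem 1.5]{PT}. One application of
Hilbert's Theorem 90 then handles them all, locally and globally. The root
number selects $A$, and $A$ selects $B$ by corestriction.

Second, we dispose of split $K$ at the outset, as in \cite{RS}. For a field
$K$ the function $d(\cdot,\chi)$ is additive in exact sequences, and only the
open orbit contributes to an induced representation.

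Third, outside the cuspidal case we use theta lifts only through the trivial
inequality $d(\theta,\chi)\le d(\Theta,\chi)$. So we need no irreducibility of
noncuspidal full theta lifts, no multiplicity one theorem for Bessel models,
and no separate root number calculation for the Siegel principal series.

\section{Bessel models for generic and induced representations}

\subsection{The split algebra}
We recall the argument of \cite[\S3]{RS}. Realize $\GSp_4$ with an
antidiagonal form, and let $\pi$ be irreducible and generic. For $W$ in its
Whittaker model and a character $\beta$ of $k^*$, consider Novodvorsky's
integral
$$Z(z,W)=\int_{k^*}\int_k W\bigl(\diag(a,a,1,1)(1+xE_{32})\bigr)
\beta(a)|a|^z\,dx\,d^*a.$$
These integrals converge for ${\rm Re}\,z\gg0$ to rational functions of
$q^{-z}$, which have a common denominator and are not all zero
\cite[\S3]{RS}. Here $q$ is the order of the residue field.

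The unipotent radical of the stabilizer of $\langle e_1,e_3\rangle$ is a
conjugate of $N$. The functional $Z(z,\cdot)$ is invariant under its two long
root groups and transforms by the Whittaker character under its short root
group. This is a nondegenerate character with $K=k\times k$. The torus $K^*$
is generated by the centre and the elements $\diag(a,a,1,1)$, which act by
$\beta^{-1}(a)|a|^{-z}$ times a fixed power of $|a|$. Take the lowest Laurent
coefficient at $z=0$ which is not identically zero in $W$. Since $\beta$ is
arbitrary, we obtain the following.

\begin{prop}\label{split}
If $K=k\times k$, an irreducible generic representation of $\GSp_4(k)$ has a
$\chi$-Bessel model for every $\chi$ extending its central character.
\end{prop}

\subsection{Siegel and Klingen parabolics}
Now let $K$ be a field. As $K^*/k^*$ is compact, $d(\cdot,\chi)$ is additive
in exact sequences of representations with central character $\chi|_{k^*}$,
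and modulus characters are trivial on $K^*$.

Let $X$ be the maximal isotropic subspace fixed by $P$. For split $B$, let $Q$
be the Klingen parabolic, the stabilizer of a line in $k^4$. A representation
induced from $P$ or $Q$ is the space of sections of an equivariant sheaf on a
variety of isotropic subspaces $U$.

Suppose that $U\cap X\ne0$. Then $\psi$ is nontrivial on a subgroup of $N$
which lies in the unipotent radical of the stabilizer of $U$, and which
therefore acts trivially on the stalk at $U$. If $B=D$, then $U=X$ and we take
$N$ itself. If $B$ is split, we take the transvections along a line in
$U\cap X$. The character $\psi$ is nontrivial on these because the binary
quadratic form defining it is anisotropic. By \cite[\S6]{BZ}, the closed set
of such $U$ contributes nothing to the twisted Jacquet module.

For $P$, the remaining $U$ form one free $N$-orbit, with a point fixed by $M$.
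If $\sigma$ is the inducing representation, the compactly supported sections
on this orbit form $\mathcal S(N)\otimes\sigma$. Its twisted Jacquet module is
$\sigma|_{K^*}$.

For $Q$, the remaining lines project onto $\mathbb P(k^4/X)$. The fibres are
$N$-orbits, and $K^*/k^*$ acts simply transitively on the base. So these lines
form one $K^*N$-orbit. The stabilizer of $U$ is $k^*N_U$, where $N_U$ consists
of the transvections along $U^\perp\cap X$. The twisted Jacquet module is thus
$\ind_{k^*}^{K^*}\sigma_{N_U,\psi}$. Since $N_U$ acts on $U^\perp/U$ as a
maximal unipotent subgroup, and $\psi$ is nontrivial on it,
$\sigma_{N_U,\psi}$ is the Whittaker module of $\sigma$. This proves the
following.

\begin{prop}\label{induced}
Let $K$ be a field, and let $\sigma$ be an irreducible representation of the
Levi subgroup of $P$ or $Q$ on which the centre of $G_B$ acts by
$\chi|_{k^*}$.
\begin{enumerate}
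\item $d(\Ind_P\sigma,\chi)=\dim\Hom_{K^*}(\sigma,\chi)$.
\item $d(\Ind_Q\sigma,\chi)$ is $1$ if $\sigma$ is infinite dimensional, and
$0$ otherwise.
\end{enumerate}
\end{prop}

\section{Orthogonal groups in four variables}\label{orth}

In this section $F$ is a $p$-adic field or a number field. Let $E$ be a
quadratic algebra over $F$ and $A$ a quaternion algebra over $E$. We use the
following facts from \cite[\S15.B]{KMRT}. The corestriction $\Cor_{E/F}A$ is
the descent to $F$ of the tensor product of $A$ with its conjugate. It has
degree $4$, and the canonical involution of $A$ induces an orthogonal
involution on it. Over our fields it is isomorphic to $M_2(B)$ for a
quaternion algebra $B$. Hence it is $\End_B(V)$, with the adjoint involution,
for a free right $B$-module $V$ of rank $2$ with a skew-hermitian form
$(\ ,\ )$. The group of proper similitudes is
$$H=\GSO(V)=(A^*\times\Gm)/\{(e,\Nm_{E/F}e^{-1}):e\in E^*\}.$$
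Here $[a,c]$ acts as $c$ times the tensor product of $a$ with its conjugate,
and has similitude factor $\lambda=c^2\Nm_{E/F}(a\bar a)$.

If $B$ is split, Morita equivalence turns $V$ into a quadratic space of
dimension $4$, and its nondegenerate submodules $xB\cong B$ into nondegenerate
planes.

Over $k$, corestriction preserves the invariant of a Brauer class. So if $A_i$
are the simple factors of $A$, then
\begin{equation}\label{cores}
\epsilon(B)=\prod_i\epsilon(A_i).
\end{equation}
The algebras $M_2(k)\times M_2(k)$, $D\times D$ and $M_2(E)$, with $E$ a
field, give the three kinds of quadratic spaces in \cite{PT}. The algebra
$D\times M_2(k)$ and the division algebra over $E$ give the two kinds of
skew-hermitian spaces over $D$.

Let $K$ be a quadratic algebra over $F$. If $K=F[s]\subset B$ with $\tr s=0$,
put
$$Y=\{(x,a)\in V\times\Gm: a\,(x,x)=s\}.$$
The group $K^*\times H$ acts on $Y$ by
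$(t,h)(x,a)=(hxt^{-1},\,a\Nm(t)/\lambda(h))$.

\begin{lem}\label{orbit}
The $E$-algebra $KE$ embeds in $A$ if and only if $K$ embeds in $B$ and $Y(F)$
is nonempty. In that case $Y(F)$ is a single orbit of $K^*\times H(F)$. For a
suitable embedding $KE\subset A$, the stabilizer of a given point is
$$\{(c\Nm_{KE/K}z,\ [z,c]): z\in(KE)^*,\ c\in\Gm\}.$$
\end{lem}

\begin{proof}
The maximal tori of $H$ are the images of the groups $C^*\times\Gm$, where $C$
is a quadratic $E$-subalgebra of $A$. Over $\bar F$ the quadratic space is
$\bar F^2\otimes\bar F^2$, and $C^*$ consists of the pairs
$(\diag(u_1,u_2),\diag(v_1,v_2))$. Its weights are the $u_iv_j$. So it
preserves exactly two nondegenerate planes, with weights
$$\{u_1v_1,\ u_2v_2\}\quad\text{and}\quad\{u_1v_2,\ u_2v_1\}.$$
The Galois group permutes the four coordinates $u_1,u_2,v_1,v_2$, and acts on
the two letters $u,v$ as on the two maps $E\to\bar F$.

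Suppose $C=KE$, and let the subscripts stand for the two maps $K\to\bar F$.
The first plane is then Galois stable, so it defines an orthogonal summand
$xB$ of $V$. The group of proper similitudes of $xB$ is $F[(x,x)]^*$. Its two
weights are permuted like the subscripts, so $F[(x,x)]\cong K$. Thus $K$
embeds in $B$. As $(xb,xb)=\Nm(b)\,b^{-1}(x,x)b$, the Skolem--Noether theorem
gives $b\in B^*$ with $(xb,xb)\in F^*s$. Hence $Y(F)$ is nonempty.

Conversely, let $(x,a)\in Y(F)$, so that $V=xB\perp x^\perp$. The stabilizer
is $\{(t,h):hx=xt\}$. It projects isomorphically onto the group of similitudes
which preserve both summands and are proper on each, and this is a maximal
torus of $H$. Let $C$ be the corresponding algebra, numbered so that $xB$ is
the first plane. Then $h=[z,c]$ gives $t=c\,(u_1v_1,u_2v_2)$. This map is
defined over $F$, so the Galois group permutes the pairs $\{u_1,v_1\}$ and
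$\{u_2,v_2\}$ like the two maps $K\to\bar F$. A coordinate is determined by
its letter and its subscript. Hence $C\cong KE$ and $t=c\Nm_{KE/K}z$.

Finally, $H$ is transitive on $Y$ over $\bar F$. Indeed a scalar adjusts $a$,
Witt's theorem moves $x$, and a reflection in $x^\perp$ makes the isometry
proper. So $Y$ is a homogeneous space of $K^*\times A^*\times\Gm$, with
stabilizer isomorphic to $(KE)^*\times\Gm$. This torus has trivial $H^1$ by
Hilbert's Theorem 90, so there is only one rational orbit.
\end{proof}

\section{Bessel models of theta lifts}\label{weil}

Let $V$ be a skew-hermitian $B$-module, free of rank $r=1$ or $2$, with
discriminant algebra $E$, and let $H=\GSO(V)$. For $r=2$ this is the situation
of Section \ref{orth}. For $r=1$ we have $V=B$ and $(x,y)=\bar xey$, where
$E=k[e]\subset B$, and $H=E^*$ acts by left multiplication.

The Weil representation for similitudes (see \cite{GT1,GTan}), induced to
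$G_B\times H$, is realized on $\Omega=\mathcal S(V\times k^*)$, with
\begin{align*}
(n(b)f)(x,a)&=\psi_0\bigl(a\tr((x,x)b)\bigr)f(x,a),\\
(m(c,l)f)(x,a)&=\omega_{E/k}(\Nm c)\,|\Nm c|^r f(xc,a/l),\\
(hf)(x,a)&=|\lambda(h)|^{-r}f(h^{-1}x,a\lambda(h)).
\end{align*}
For an irreducible representation $\rho$ of $H$ put
$\Theta(\rho)=(\Omega\otimes\rho)_H$. With this normalization the lift
preserves central characters.

Define $Y$ as before. By the first formula, restriction of functions
identifies $\Omega_\psi$ with $\mathcal S(Y(k))$. By the other two,
$K^*\times H$ acts on this space through its action on $Y$, twisted by the
character $\omega_{E/k}(\Nm t)|\Nm(t)/\lambda(h)|^r$. This character is
trivial on the stabilizer $T_y$ of any $y\in Y(k)$, because there
$\Nm t=\lambda(h)$ is a norm from $E$. All these groups are unimodular. So
when $Y(k)$ is a finite union of open orbits, Frobenius reciprocity gives
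\begin{equation}\label{frob}
d(\Theta(\rho),\chi)=\sum_y\dim\Hom_{T_y}(\chi^{-1}\boxtimes\rho,\C),
\end{equation}
where $y$ runs over representatives of the orbits.

For $r=2$, Lemma \ref{orbit} evaluates this sum. For $r=1$, the equation
$a\bar xex=s$ says that $x$ conjugates $E$ onto $K$, and it determines $a$.
Thus $Y(k)$ is empty unless $K\cong E$. If $e=s$, it is the normalizer of
$K^*$ in $B^*$. This is a union of two orbits, with stabilizers $\{h=t\}$ and
$\{h=\bar t\}$. We have proved the following.

\begin{prop}\label{theta}
\begin{enumerate}
\item Let $r=2$, let $\mu=\chi|_{k^*}$, and let $\tau$ be any irreducible
representation of $A^*$ with central character $\mu\circ\Nm_{E/k}$. Then
$$d(\Theta(\tau\boxtimes\mu),\chi)
=\dim\Hom_{(KE)^*}(\tau,\chi\circ\Nm_{KE/K}),$$
the right side being $0$ if $KE$ does not embed in $A$.
\item Let $r=1$, let $E$ be a field, and let $\xi\neq\bar\xi$ be a character
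of $E^*$. For either $B$, the number $d(\Theta(\xi),\chi)$ is $1$ if
$K\cong E$ and $\chi\in\{\xi,\bar\xi\}$, and is $0$ otherwise.
\end{enumerate}
\end{prop}

From now on we drop $\mu$ from the notation for lifts. The theorem of Tunnell
and Saito \cite{Tu,Sa} (see \cite{W1} for split $K$) says the following, over
any $p$-adic field $k$. Let $\tau$ be an irreducible infinite dimensional
representation of $\GL_2(k)$ with central character $\chi|_{k^*}$, and let $A$
be a quaternion algebra. Then $\dim\Hom_{K^*}(\tau^A,\chi)$ is $1$ if
$$\epsilon(\tau\otimes\Ind_K^k\chi^{-1})=\epsilon(A)\,\omega_{K/k}(-1)\chi(-1),$$
and is $0$ otherwise.

\begin{cor}\label{dich}
Let $E$ be a quadratic algebra over $k$, let $\mu=\chi|_{k^*}$, and let $\tau$
be an irreducible generic representation of $\GL_2(E)$ with central character
$\mu\circ\Nm_{E/k}$. There is exactly one quaternion algebra $A$ over $E$ with
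$d(\Theta(\tau^A),\chi)\ne0$. For this algebra $d(\Theta(\tau^A),\chi)=1$ and
$\epsilon(B)=\epsilon(\Ind_E^k\phi_\tau,\chi)$.
\end{cor}

\begin{proof}
Combine Proposition \ref{theta}(1) with the theorem of Tunnell and Saito over
each simple factor $E_i$ of $E$. With $\chi_i=\chi\circ\Nm_{KE_i/K}$, the
multiplicity is $1$ if
\begin{equation}\label{signs}
\epsilon(\tau_i\otimes\Ind_{KE_i}^{E_i}\chi_i^{-1})
=\epsilon(A_i)\,\omega_{KE_i/E_i}(-1)\chi_i(-1)\quad\text{for all }i,
\end{equation}
and is $0$ otherwise. These equations determine $A$. Multiply them together.
The left sides give $\epsilon(\Ind_E^k\phi_\tau,\chi)$ by inductivity, since
the Langlands constant of $E/k$ occurs to the fourth power and so contributes
$1$. On the right, the values at $-1$ have product $1$, since
$\Nm_{E/k}(-1)=1$. What remains is $\epsilon(B)$, by \eqref{cores}.
\end{proof}

\section{The generic $L$-packets}\label{packets}

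This section lists the representations that Theorem \ref{main} is about. None
of the facts quoted concerns Bessel models. They are in
\cite[\S\S6, 7, 11]{GT1}, \cite[\S\S5, 8]{GT2} and \cite{Ro2} for
$\GSp_4(k)$, and in \cite{GTan} for $G_D$. Let $S_n$ be the irreducible
$n$-dimensional representation of $\SL_2(\C)$. A generic parameter which is
not exceptional has one of five forms.

\begin{enumerate}
\item[(a)] $\phi=\phi_{\tau_1}\oplus\phi_{\tau_2}$, where the $\tau_i$ are
infinite dimensional with central character $\mu$. Put $E=k\times k$ and
$\tau=\tau_1\boxtimes\tau_2$. The two packets together consist of the
irreducible summands of the $\theta(\tau^A)$, as $A$ runs over the quaternion
algebras over $E$. The split $A$ gives the generic member.

\item[(b)] $\phi=\Ind_E^k\phi_\tau$ is irreducible, where $E$ is a field and
$\tau$ is supercuspidal with central character $\mu\circ\Nm_{E/k}$. The
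packets are described as in (a).

\item[(c)] $\phi=\sigma\oplus\mu\sigma^\vee$, where $\sigma$ is irreducible
and $\det\sigma\ne\mu$. The packet on $\GSp_4(k)$ is one irreducible
representation, induced from an infinite dimensional representation of $Q$.
The packet on $G_D$ is empty.

\item[(d)] $\phi=\sigma\otimes S_2$, where $\sigma=\Ind_E^k\xi$ is irreducible
and $\xi|_{k^*}=\mu$. Let $\pi(\xi)$ be the representation of $\GL_2(k)$ with
parameter $\sigma$. The packet on $\GSp_4(k)$ is the representation $\delta$
in the exact sequence
$$0\to\delta\to
\Ind_Q\bigl(\omega_{E/k}|\cdot|\boxtimes|\cdot|^{-1/2}\pi(\xi)\bigr)
\to\Theta(\xi)\to0.$$
For the identification of the Langlands quotient with the lift of $\xi$, see
\cite{Ku,So}. The packet on $G_D$ consists of the irreducible summands of the
lift of $\xi$ to $G_D$.

\item[(e)] $\phi=\eta\otimes S_4$ with $\eta^2=\mu$. Each packet is the
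Steinberg representation twisted by $\eta\circ\lambda$.
\end{enumerate}

\begin{rem}
On $G_D$, in cases (b) and (d), we take the stated theta lift as the
definition of the packet. This is how the preprint \cite{PT}, which predates
\cite{GTan}, treats the inner form. We do not verify that these two
definitions agree with the parametrization of \cite{GTan}. The assertions of
Theorem \ref{main} about $\GSp_4(k)$, and Theorems \ref{endo} and
\ref{global}, do not depend on this convention.
\end{rem}

\begin{rem}
Here is the known reason why no parameter is exceptional for odd $p$. Let
$\phi$ be irreducible on $W_k$, and consider the associated orthogonal
representation on $\C^5$. Wild inertia acts through a group of odd order, so
its invariants have odd dimension. On them, a generator of tame inertia has an
eigenspace of odd dimension with eigenvalue $\pm1$. Frobenius preserves this
space, and has a nonisotropic eigenvector in it. A nonisotropic line in $\C^5$
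amounts to a decomposition of $\C^4$ into two orthogonal symplectic planes. So
$\phi$ has the form (b).
\end{rem}

We need two more facts about the lifts.

\smallskip
\noindent(F1) If the matrix coefficients of $\rho$ are compactly supported
modulo the centre, then $\Theta(\rho)$ is semisimple, and so equals
$\theta(\rho)$. This is Kudla's theorem \cite{Ku}, \cite[Chapter 3]{MVW}; for
similitudes see \cite[\S2]{GT1}.

\smallskip
\noindent(F2) In case (a), suppose that $\tau_2$ is a constituent of the
principal series $J=\beta\times\mu\beta^{-1}$. Suppose also that either
$\tau_2=J$ or $\tau_1$ is a discrete series representation. Let $I$ be the
representation of $G_B$ obtained by normalized induction from
$m(c,l)\mapsto\beta(l/\Nm c)\,\tau_1^B(c)$. Then in the Grothendieck group
$$[I]=\sum_{\tau'}\,[\theta(\tau_1^B\boxtimes\tau')],$$
where $\tau'$ runs over the one or two constituents of $J$. This is read off
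from the explicit description of the lifts in \cite[\S\S5, 8]{GT2} and
\cite[\S5]{GTan}.

\section{Proof of Theorems \ref{main} and \ref{endo}}

The assertion of Theorem \ref{endo} about $\Theta$ is the criterion
\eqref{signs} for $E=k\times k$. We prove the rest of both theorems together.
We use the standard identities \cite{Ta}
$$\epsilon(L\oplus L^\vee)=\det L(-1),\qquad
\epsilon(L\otimes S_n)=\epsilon(L)^n\det(-{\rm Fr},L^{I_k})^{n-1}.$$
In the second, $L$ is a representation of $W_k$ and $I_k$ is the inertia
group. If $L$ is self-dual, the eigenvalues of Frobenius on $L^{I_k}$ other
than $\pm1$ occur in inverse pairs, and therefore
\begin{equation}\label{even}
\epsilon(L\otimes S_{2j})=\det L(-1)^j\,(-1)^{\dim L^{W_k}}.
\end{equation}

\subsection{The split algebra}
Let $K=k\times k$ and $\chi=(\chi_1,\chi_2)$. Then
$\phi\otimes\Ind_K^k\chi^{-1}=L\oplus L^\vee$ with $L=\phi\chi_1^{-1}$. As
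$\det L$ is a square, $\epsilon(\phi,\chi)=1$. The generic member has the
model by Proposition \ref{split}. Every other member either lives on $G_D$,
and $K$ does not embed in $D$, or is lifted from $A=D\times D$, and has no
model by Proposition \ref{theta}(1). This proves both theorems for split $K$.
From now on $K$ is a field.

\subsection{Lifts from four variables}
In cases (a) and (b), let $A$ be the algebra of Corollary \ref{dich}. For any
other algebra $A'$ we have
$d(\theta(\tau^{A'}),\chi)\le d(\Theta(\tau^{A'}),\chi)=0$. So it suffices to
show that $d(\theta(\tau^A),\chi)=1$.

This is clear when (F1) applies. Otherwise $E=k\times k$, and after
renumbering, $A=B\times M_2(k)$ and we are in the situation of (F2). By the
choice of $A$, the character $\chi$ occurs once in $\tau_1^B$ and once in
$\tau_2$. Thus $d(I,\chi)=1$, by Proposition \ref{induced}(1).

Now $J|_{K^*}=\ind_{k^*}^{K^*}\mu$ is multiplicity free. So if $J$ has a
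second constituent $\tau'$, then $\chi$ does not occur in it, and Proposition
\ref{theta}(1) gives
$$d(\theta(\tau_1^B\boxtimes\tau'),\chi)\le
d(\Theta(\tau_1^B\boxtimes\tau'),\chi)=0.$$
By (F2) and additivity, $d(\theta(\tau^A),\chi)=1$. This completes the proof
of Theorem \ref{endo}, and of Theorem \ref{main} in cases (a) and (b).

\subsection{Klingen parabolic}
In cases (c) and (d) put $L=\sigma\otimes\Ind_K^k\chi^{-1}$. Its determinant
is a square.

In case (c), $\epsilon(\phi,\chi)=\epsilon(L\oplus L^\vee)=1$, and the only
member has the model by Proposition \ref{induced}(2).

In case (d), let $e=\dim L^{W_k}$, so that $\epsilon(\phi,\chi)=(-1)^e$ by
\eqref{even}. We have $e=1$ if $\Ind_E^k\xi\cong\Ind_K^k\chi$, and $e=0$
otherwise. Since $\xi$ and $\chi$ agree on $k^*$, comparing determinants shows
that such an isomorphism forces $K\cong E$. It then means that
$\chi\in\{\xi,\bar\xi\}$. By Proposition \ref{theta}(2), therefore,
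$d(\Theta(\xi),\chi)=e$ on both groups. So the packet on $G_D$ has total
multiplicity $e$, while $d(\delta,\chi)=1-e$ by Proposition \ref{induced}(2)
and additivity.

\subsection{The Steinberg representation}
In case (e) we may twist so that $\eta=1$. By \eqref{even},
$\epsilon(\phi,\chi)=-1$ exactly when $\chi=1$. With unnormalized induction,
$$[\St_{\GSp_4}]=[\Ind_P\St_M]-[\Ind_Q1]+[1],\qquad
[\St_{G_D}]=[\Ind_P1]-[1].$$
By Proposition \ref{induced}, only the first term of each formula contributes.
For $\GSp_4(k)$ it gives the multiplicity of $\chi$ in
$\St_M|_{K^*}=C^\infty(K^*/k^*)/\C$, which is $1$ for $\chi\ne1$ and $0$ for
$\chi=1$. For $G_D$ it gives $1$ for $\chi=1$ and $0$ otherwise. This
completes the proof of Theorem \ref{main}. \qed

\section{The global theorem}

Keep the notation of Theorem \ref{global} and Section \ref{orth}, and write
$\A=\A_F$. Regard $\varphi\in\Pi$ as a function on $H(\A)$ by means of $\mu$.
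Let $f$ be a Schwartz--Bruhat function on $V(\A)\times\A^*$, with compact
support in the second variable. The theta lift is spanned by the functions
$$\theta(f,\varphi)(g)=\int_{H(F)\backslash H(\A)}\
\sum_{y\in V\times F^*}((g,h)f)(y)\,\varphi(h)\,dh.$$
The Bessel period is the integral against $\psi^{-1}$ over
$N(F)\backslash N(\A)$, followed by the integral against $\chi^{-1}$ over
$\A^*K^*\backslash\A_K^*$.

The first integration cuts the sum down to $Y(F)$. In particular, by Lemma
\ref{orbit}, the period would vanish if $KE$ did not embed in $A$. The
diagonal $\Gm$ in $K^*\times H$ acts trivially on $f$ and fixes
$\chi^{-1}(t)\varphi(h)$. So the two remaining integrals combine into one over
$\mathcal G(F)\backslash\mathcal G(\A)$, where
$\mathcal G=(K^*\times H)/\Gm$.

By Lemma \ref{orbit}, $Y(F)$ is the $\mathcal G(F)$-orbit of one point $y$.
Its stabilizer is $\mathcal G_y=(KE)^*/E^*$, embedded by
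$z\mapsto(\Nm_{KE/K}z,[z,1])$. Unfolding, we find that the Bessel period of
$\theta(f,\varphi)$ is
$$\int_{\mathcal G_y(\A)\backslash\mathcal G(\A)}
((t,h)f)(y)\ \chi^{-1}(t)\ \mathcal P(h\varphi)\ d(t,h),$$
where $h\varphi$ is the right translate. The unfolding is justified by
absolute convergence. Indeed $\varphi$ is rapidly decreasing, so the toric
integral of absolute values converges and has moderate growth on $Y(\A)$,
while $f$ is a Schwartz function.

If $\mathcal P$ vanishes on $\Pi$, the formula shows that the Bessel period
vanishes. Conversely, suppose that $\mathcal P(\varphi)\ne0$. As
$\mathcal G_y$ is connected, the map $(t,h)\mapsto(t,h)^{-1}y$ identifies the
domain of integration with an open subset of $Y(\A)$, and $Y(\A)$ is closed in
$V(\A)\times\A^*$. The integrand is $f$ times a continuous function whose
value at $y$ is $\mathcal P(\varphi)$. Take $f\ge0$ with $f(y)>0$ and with
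support in a small enough neighbourhood of $y$. The integral is then nonzero,
which proves Theorem \ref{global}. \qed

\end{document}
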